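\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\X{\mathcal X}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\def\FC{\mathcal{FC}^\infty_b}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\one}{\mathbf 1}

\title[The Kolmogorov operator of the $P(\phi)_2$ model]{Maximal Sobolev regularity, cores and invariant measures for the Kolmogorov operator of the $P(\phi)_2$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

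\begin{document}

\begin{abstract}
We study the elliptic equation $\lambda u-Ku=f$, where $K$ is the Kolmogorov operator of the stochastic quantization equation $dX=((\Delta-1)X-\wick{P'(X)})dt+\sqrt2\,dW$ on the whole plane, with space-time white noise. The interaction $P$ is any polynomial of even degree at least four with positive leading coefficient, and the reference measure $\nu$ is any tempered Gibbs measure. We prove that for $f\in L^2(\nu)$ the weak solution lies in $W^{2,2}(\nu)$, with bounds that do not depend on $\nu$, and we determine the domain of $K$ exactly. Smooth cylindrical functions are shown to be a core in $L^p(\nu)$ for every $p\in[1,\infty)$. Finally, every translation invariant solution of the stationary Fokker--Planck equation with finite moments is proved to be a Gibbs measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=L^2(\R^2)$, with inner product $\langle\cdot,\cdot\rangle$, let $A=\Delta-1$, and let $P$ be a real polynomial of degree $2n\ge4$ with positive leading coefficient. The subject of this paper is the equation
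\begin{equation}\label{eq}
\lambda u-\Tr[D^2u]-\langle A\phi-\wick{P'(\phi)},Du\rangle=f .
\end{equation}
Here $\lambda>0$, $u$ and $f$ are real functions of a distribution $\phi$ on $\R^2$, and derivatives are taken along $H$. The colons denote Wick ordering with respect to the free field $\mu$, the centered Gaussian measure with covariance $(-A)^{-1}$.

This is the Kolmogorov equation of the stochastic quantization equation
\begin{equation}\label{sqe}
dX=(AX-\wick{P'(X)})\,dt+\sqrt2\,dW(t),
\end{equation}
where $W$ is a cylindrical Wiener process in $H$; see \cite{AR,DPD,MW}. Formally \eqref{sqe} is a gradient system with potential $U(\phi)=\int_{\R^2}\wick{P(\phi)}dx$. Its equilibrium states are the $P(\phi)_2$ Gibbs measures of Euclidean field theory \cite{GJ}, formally given by $Z^{-1}e^{-U}\mu$. There may be several of them. Each such measure $\nu$ makes the operator
$$\K u:=\Tr[D^2u]+\langle A\phi-\wick{P'(\phi)},Du\rangle$$
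symmetric on smooth cylindrical functions. Hence for $f\in L^2(\nu)$ there is a unique {\em weak solution} of \eqref{eq}, namely a function $u\in W^{1,2}(\nu)$ such that
\begin{equation}\label{weak}
\lambda\int u\psi\,d\nu+\int\langle Du,D\psi\rangle\,d\nu=\int f\psi\,d\nu,\qquad\psi\in W^{1,2}(\nu).
\end{equation}
We denote by $K$ the corresponding self-adjoint operator, so that $u=(\lambda-K)^{-1}f$.

Da Prato and Lunardi \cite{DPL} considered gradient systems in which $A^{-1}$ has finite trace and $U$ is convex. They proved that weak solutions satisfy
$$(i)\ \ u\in W^{2,2}(\nu),\qquad (ii)\ \int\|(-A)^{1/2}Du\|^2d\nu<\infty,$$
and, if $U$ is regular enough,
$$(iii)\ \int\langle D^2U\,Du,Du\rangle\,d\nu<\infty .$$
Their theory covers reaction-diffusion equations on an interval; see also \cite{CF} for convex weights on Wiener space. It does not reach \eqref{eq}. There $A^{-1}$ is not compact, $U$ exists only formally, and, above all, Wick ordering destroys convexity. Even for convex $P$, the lower bounds for the Hessians of the regularized potentials tend to $-\infty$.

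Our main result, Theorem \ref{t:domain}, is that (i), (ii) and (iii) hold for \eqref{eq}, for every $P$ and every tempered Gibbs measure, and that these three properties {\em characterize} the domain of $K$. The constants do not depend on $\nu$. No smallness of the coupling is required, so all phases and critical points are included. To our knowledge, (i) was not known for this model even for quartic $P$ in finite volume.

To obtain it we must know that weak solutions are strong solutions, that is, that cylindrical functions are a core for $K$. This is the strong uniqueness problem of stochastic quantization. In finite volume and with smoothed noise it was solved by Liskevich and R\"ockner \cite{LR} and by Da Prato and Tubaro \cite{DPT}. For white noise, R\"ockner, Zhu and Zhu \cite{RZZ} proved uniqueness among quasi-regular Dirichlet forms, and recorded Markov uniqueness as an open problem. Very recently Nagoji \cite{Na} proved maximal dissipativity for the quartic model on the plane. Theorem \ref{t:core} gives the core property in all spaces $L^p(\nu)$, $1\le p<\infty$, for polynomials of any degree and for all tempered Gibbs measures.

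We also ask whether \eqref{sqe} has stationary states other than Gibbs measures. For lattice systems, results excluding them go back to Holley \cite{Ho}; see also \cite{Fr,BRW}. For the quartic model, uniqueness of the invariant measure at temperatures above the critical one is proved in \cite{BDW}. In Theorem \ref{t:inv} we show, for every $P$, that a translation invariant solution of $\K^*m=0$ with finite moments is a Gibbs measure. Stationary measures without translation invariance are not treated.

Two classical ideas are used throughout. The first is due to Nelson \cite{Ne}: at scale $2^{-k}$, renormalization costs a power of $k$, whereas the regularization error is exponentially small in $k$. The second is the decomposition $\phi=Z+v$ of Da Prato and Debussche \cite{DPD}, where $Z$ is a free field and $v$ is a function.

In Section 3 we construct such a decomposition by optimal transport, starting from the integration by parts formula alone. It yields a Hardy type inequality, which takes the place of convexity. Other couplings with the free field appear in \cite{BG,BGH}, and a priori bounds for Gibbs measures through integration by parts appear in \cite{AKPR}. In Section 4 we prove the core property, by approximating the drift in the spirit of \cite{AKR,LR}, and then the regularity theorem, by means of the identity used in \cite{DPL}. Section 5 deals with invariant measures.

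\section{Notations and preliminaries}

The letters $C,c$ stand for positive constants. Unless a subscript indicates otherwise, they depend only on $P$ and on the auxiliary functions fixed in this section. We fix $\theta\in C^\infty_c((-2,2);[0,1])$ with $\theta=1$ on $[-1,1]$.

\subsection{Weighted spaces}

The norm of $H^s=H^s(\R^2)$ is $\|\phi\|_s=\|(-A)^{s/2}\phi\|_{L^2}$. Set $w(x)=\exp(-\frac12\sqrt{1+|x|^2})$, and let $H^s_w$ be the space of distributions with $\|\phi\|_{s,w}:=\|w\phi\|_s<\infty$. Its dual is $wH^{-s}$. We write
$$\X=H^{-1}_w,\qquad E=H^{-1/2}_w .$$
The operator $A-wAw^{-1}$ is of first order with coefficients in $C_b^\infty$. So $A$, with domain $H^{s+2}_w$, generates an analytic semigroup in $H^s_w$. Since $|\nabla w|\le w/2$,
\begin{equation}\label{coerc}
-\langle wAv,wv\rangle=\|wv\|_1^2-\int|\nabla w|^2v^2dx\ge\tfrac34\|v\|_{1,w}^2,\qquad v\in H^1_w .
\end{equation}
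It follows that
\begin{equation}\label{smooth}
\|e^{tA}\phi\|_{1,w}\le Ct^{-3/4}e^{-t/2}\|\phi\|_E,\qquad t>0 .
\end{equation}

Fix $\chi\in C_c^\infty(B(0,1))$, $\chi\ge0$, whose translates $\chi_j=\chi(\cdot-j)$, $j\in\Z^2$, have sum $1$. Fix $\zeta\in C^\infty_c(B(0,3))$ equal to $1$ on $B(0,2)$, and set $\zeta_j=\zeta(\cdot-j)$, $[v]_j=\|\zeta_jv\|_1$. Then
\begin{equation}\label{loc}
\sum_j[v]_j^2\le C\|v\|_1^2,\quad \sum_jw(j)^2[v]_j^2\le C\|v\|_{1,w}^2,\quad
\Big\|\sum_jT_j\Big\|_E^2\le C\sum_jw(j)^2\|T_j\|_{-1/2}^2 ,
\end{equation}
whenever $T_j$ is supported in $B(j,1)$. The last inequality is obtained by duality and interpolation. Since $H^1\subset L^q$ for $2\le q<\infty$ and $W^{1,4/3}\subset H^{1/2}$, we have
\begin{equation}\label{prod}
\|v_1\cdots v_a\|_{1/2}\le C_a\|v_1\|_1\cdots\|v_a\|_1,\qquad \|v^2\|_{1/2}\le C\|v\|_{L^4}\|v\|_1\le C\|v\|_0^{1/2}\|v\|_1^{3/2}.
\end{equation}

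The measure $\mu$ is concentrated on $E$, and its Cameron--Martin space is $H^1$. The squared Hilbert--Schmidt norm of $e^{tA}:H\to E$ is at most $Ct^{-1/2}$. Hence $W_A(t)=\sqrt2\int_0^te^{(t-s)A}dW(s)$ has continuous paths in $E$ \cite[Chapter 5]{DPZ}. Its law tends to $\mu$ as $t\to\infty$. We set $T_tu(\phi)=\E\,u(e^{tA}\phi+W_A(t))$.

By $\FC$ we denote the set of functions $f(\langle\phi,h_1\rangle,\dots,\langle\phi,h_N\rangle)$ with $f\in C_b^\infty(\R^N)$ and $h_i\in C_c^\infty(\R^2)$. We write $\partial_hu=\langle Du,h\rangle$.

\begin{Remark}\label{r:approx}
Every $u\in C^1_b(E)$ is obtained from linear combinations of the functions $e^{i\langle\phi,h\rangle}$, $h\in C_c^\infty$, by two successive passages to the limit, in each of which the functions and their derivatives converge boundedly and pointwise. Indeed, $E^*$ has an orthonormal basis contained in $C_c^\infty$. We compose $u$ with the associated finite rank projections, and approximate the resulting elements of $C^1_b(\R^N)$ by trigonometric polynomials. The same holds with $\X$ in place of $E$.
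\end{Remark}

\subsection{Wick polynomials}

Fix an even probability density $\rho\in C_c^\infty(B(0,1))$. For $k\ge1$ set $\rho_k=4^k\rho(2^k\cdot)$ and $\phi_k=\rho_k*\phi$. Then
\begin{equation}\label{moll}
\|\phi-\phi_k\|_{s-\tau,w}\le C_s2^{-\tau k}\|\phi\|_{s,w},\qquad 0\le\tau\le1 .
\end{equation}
The $\mu$-variance of $\phi_k(x)$ is $c_k=\|\rho_k\|_{-1}^2\le Ck$. For a polynomial $Q$ let $Q_k=\exp(-\frac{c_k}2\frac{d^2}{dz^2})Q$; this operation commutes with differentiation. By definition, $\wick{Q(\phi)}$ is the limit of $Q_k(\phi_k)$.

The polynomials $P_k$ and $P$ have the same leading coefficient, and the coefficient of $z^a$ in $P_k$ is $O(k^{n-a/2})$. By Young's inequality, for $y,z\in\R$,
\begin{equation}\label{nelson}
\begin{gathered}
-Ck^{n-1}\le P_k''(z)\le C(k+z^2)^{n-1},\qquad |P_k'(z)|\le C(k+z^2)^n,\\
P_k'(z+y)\,y\ge-C(k+z^2)^n .
\end{gathered}
\end{equation}
From now on $d=2n-1$. The next lemma is well known.

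\begin{Lemma}\label{l:gauss}
There is $\kappa>0$ such that for $1\le a\le d$, $l\ge k$ and $j\in\Z^2$,
$$\big\|\chi_j\big(P^{(a)}_l(\phi_l)-P^{(a)}_k(\phi_k)\big)\big\|_{L^2(\mu;H^{-1/2})}\le C2^{-2\kappa k}.$$
\end{Lemma}
\begin{proof}
Let $G$ and $J$ be the kernels of $(-A)^{-1}$ and $(-A)^{-1/2}$, and let $G_{kl}=\rho_k*\rho_l*G$. If $P^{(a)}$ is replaced by a monomial $z^i$, $i\ge1$, the square of the left-hand side equals
$$i!\iint\chi(x)\chi(y)\,J(x-y)\,(G_{ll}^i-2G_{kl}^i+G_{kk}^i)(x-y)\,dx\,dy .$$
We have $J\in L^{3/2}$, and $G\in W^{1,1}\cap L^q$ for all $q<\infty$. Thus $\|G_{kl}-G\|_{L^1}\le C2^{-k}$, and by interpolation $\|G_{kl}^i-G^i\|_{L^3}\le C2^{-4\kappa k}$ for some $\kappa>0$.
\end{proof}

It follows that the functions
$$Y_j(\phi)=\sum_{a=1}^d\sum_{k\ge1}2^{\kappa k}\big\|\chi_j\big(P^{(a)}_{k+1}(\phi_{k+1})-P^{(a)}_k(\phi_k)\big)\big\|_{-1/2}$$
are bounded in $L^2(\mu)$. If all $Y_j(\phi)$ are finite, then $\wick{P^{(a)}(\phi)}$ exists in $H^{-1/2}_{loc}$ for $a\geq 1$, and
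\begin{equation}\label{Y}
\big\|\chi_j\big(\wick{P^{(a)}(\phi)}-P^{(a)}_k(\phi_k)\big)\big\|_{-1/2}\le2^{-\kappa k}Y_j(\phi).
\end{equation}

\subsection{Local polynomials}

Let $\mathcal P_j$ be the class of nonzero continuous polynomials $F$ on $\X$, of degree at most $d$ and with values in a separable Hilbert space, that depend only on the restriction of $\phi$ to $B(j,2)$. Examples are the $H^{-1/2}$-valued maps in Lemma \ref{l:gauss}, and $\phi_k(x)$ for $x\in B(j,1)$.

Let $\nabla^aF(\phi)$ be the restriction of the $a$-th derivative of $F$ to $(H^1)^a$. It is Hilbert--Schmidt, because the embedding $H^1\subset\X$ is. Thus $\mathbf F=(F,\nabla F,\dots,\nabla^dF)$, with the Hilbert--Schmidt norms, is again in $\mathcal P_j$. We set
$$N_F(\phi)=\|\mathbf F(\phi)\| .$$

\begin{Lemma}\label{l:N}
Let $F\in\mathcal P_j$. Then $\|N_F\|_{L^2(\mu)}\le C\|F\|_{L^2(\mu)}$. Moreover, for $\phi\in\X$ and $v\in H^1_w$,
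\begin{equation}\label{N}
\|D\mathbf F(\phi)v\|\le N_F(\phi)\min\{\|v\|_1,[v]_j\},\qquad N_F(\phi+v)\le N_F(\phi)(1+[v]_j)^d .
\end{equation}
\end{Lemma}
\begin{proof}
The operator $\nabla$ is the Malliavin derivative, and $F$ lies in the Wiener chaoses of order at most $d$. On the $i$-th chaos $\nabla^a$ multiplies the squared $L^2(\mu)$ norm by $i(i-1)\cdots(i-a+1)$, and it preserves orthogonality between chaoses. This gives the first claim. For $v\in H^1$ the components of $D^a\mathbf F(\phi)(v,\dots,v)$ are the contractions of $\nabla^{a+i}F(\phi)$ with $v^{\otimes a}$, so its norm is at most $N_F(\phi)\|v\|_1^a$. By locality we may replace $v$ with $\zeta_jv$, and \eqref{N} follows from Taylor's formula.
\end{proof}

\subsection{Gibbs measures and their Sobolev spaces}

\begin{Definition}
A Borel probability measure $\nu$ on $\X$ is {\em tempered} if there is a Borel map $b:\X\to\X$ such that $\langle P_k'(\phi_k),h\rangle\to\langle b(\phi),h\rangle$ in $\nu$-probability for all $h\in C_c^\infty$, and
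$$\int(\|\phi\|_\X^2+\|b(\phi)\|_\X^2)\,d\nu<\infty .$$
We write $b(\phi)=\wick{P'(\phi)}$ and $\beta_h(\phi)=\langle-A\phi+b(\phi),h\rangle$.
\end{Definition}

The following assumption is in force in Sections 3 and 4. Measures that satisfy it will be called {\em tempered Gibbs measures}.

\begin{Hypothesis}\label{Hyp}
$\nu$ is tempered, and
\begin{equation}\label{ibp}
\int\partial_hu\,d\nu=\int u\,\beta_h\,d\nu,\qquad u\in\FC,\ h\in C_c^\infty(\R^2).
\end{equation}
\end{Hypothesis}

\begin{Remark}
The condition on $b$ is the weighted counterpart of the assumption $(-A)^{-1/2}DU\in L^2$ of \cite{DPL}. Formula \eqref{ibp} is the infinitesimal form of the Dobrushin--Lanford--Ruelle equations; see \cite{AR} and \cite[Chapter 12]{GJ}. For every $P$ there are translation invariant solutions of these equations whose restrictions to bounded regions have densities in $L^p(\mu)$ with $p>1$, and the classical constructions of the model produce measures of this kind \cite{FS}. Such measures are tempered, by Lemma \ref{l:gauss}, Gaussian hypercontractivity and H\"older's inequality. Hypothesis \ref{Hyp} itself requires neither translation invariance nor local densities. It is preserved by translations.
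\end{Remark}

Let $\mathcal C^1$ be the set of $C^1$ functions on $\X$ that are bounded on bounded sets together with their derivative. Formula \eqref{ibp} extends to $C_b^1(\X)$ by Remark \ref{r:approx}. Multiplying by $\theta(\|\phi\|^2_\X/L)$ and letting $L\to\infty$, we extend it to all $u\in\mathcal C^1\cap L^2(\nu)$ with $\partial_hu\in L^1(\nu)$.

Since $\beta_h\in L^2(\nu)$, \eqref{ibp} shows, exactly as in \cite[Section 2.2]{DPL}, that
$$D:\FC\to L^2(\nu;H),\qquad (D,D^2):\FC\to L^2(\nu;H)\times L^2(\nu;\mathcal L_2(H))$$
are closable in $L^2(\nu)$. Here $\mathcal L_2(H)$ is the space of Hilbert--Schmidt operators, with norm $\|\cdot\|_{HS}$. The domains of the closures are $W^{1,2}(\nu)$ and $W^{2,2}(\nu)$. The space $W^{1,2}(\nu;H)$ is defined in the same way from {\em cylindrical fields}, that is, finite sums $\sum\psi_ih_i$ with $\psi_i\in\FC$ and $h_i\in C_c^\infty$. By \eqref{ibp}, the operator $K$ defined through \eqref{weak} extends $(\K,\FC)$.

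\section{A priori estimates}

\subsection{A coupling with the free field}

We start with a directional version of the displacement convexity of entropy \cite{McC}.

\begin{Lemma}\label{l:brenier}
Let $\varrho_1,\varrho_2\in W^{1,1}(\R^N)$ be probability densities with finite second moments, such that $s_i:=-\nabla\varrho_i/\varrho_i\in L^2(\varrho_i\,dx)$. Let $(x,y)$ be their optimal coupling for the quadratic cost. Then
$$\E\big[\big((s_1(x)-s_2(y))\cdot e\big)\big((x-y)\cdot e\big)\big]\le0,\qquad e\in\R^N.$$
\end{Lemma}
\begin{proof}
Let $|e|=1$. There is a convex function $\Psi$ such that, almost surely, $y=\nabla\Psi(x)$, $x=\nabla\Psi^*(y)$, and the Alexandrov Hessians satisfy $D^2\Psi^*(y)=D^2\Psi(x)^{-1}$; see \cite{McC} and \cite[Chapters 2 and 4]{Vi}.

On almost every line parallel to $e$, the function $\varrho_1$ is in $W^{1,1}(\R)$ and vanishes outside an interval on which $\partial_e\Psi$ is nondecreasing. Let $S$ be the truncation of $\partial_e\Psi$ at the levels $\pm L$, extended monotonically to the line. Then $-\int\varrho_1'S=\int\varrho_1\,dS\ge\int\varrho_1S'$. We integrate over the lines and let $L\to\infty$, using dominated convergence on the left and monotone convergence on the right. This gives
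$$\E[(s_1(x)\cdot e)(y\cdot e)]\ge\E[D^2\Psi(x)e\cdot e].$$
In the same way $\E[(s_2(y)\cdot e)(x\cdot e)]\ge\E[D^2\Psi(x)^{-1}e\cdot e]$. Moreover $\E[(s_1(x)\cdot e)(x\cdot e)]=\E[(s_2(y)\cdot e)(y\cdot e)]=1$. The claim follows, because $M+M^{-1}\ge2$ for every positive definite matrix $M$.
\end{proof}

\begin{Proposition}\label{p:coupling}
Let $m$ be a probability measure on $\X$ with finite second moment, and let $B\in L^2(m;\X)$ satisfy
$$\int\partial_hu\,dm=\int u\,\langle-A\phi+B(\phi),h\rangle\,dm,\qquad u\in\FC,\ h\in C_c^\infty .$$
Then there is a coupling $(\phi,Z)$ of $m$ and $\mu$ such that $v=\phi-Z$ is square integrable in $H^1_w$, and
\begin{equation}\label{energy}
\tfrac34\,\E\|v\|_{1,w}^2+\E\langle wB(\phi),wv\rangle\le0 .
\end{equation}
\end{Proposition}
\begin{proof}
Choose an $H$-orthonormal sequence $(e_i)\subset C_c^\infty$ such that the functions $e_i/w$ span a dense subspace of $H^3$. Let $x=(\langle\phi,e_i\rangle)_{i\le N}$. The assumption implies that the law of $x$ under $m$ has a density as in Lemma \ref{l:brenier}, and that $s_1(x)$ is the conditional expectation of $(\langle-A\phi+B,e_i\rangle)_{i\le N}$ given $x$. The same holds for $y=(\langle Z,e_i\rangle)_{i\le N}$ under $\mu$, with $B=0$.

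Couple $x$ and $y$ optimally, and then draw $\phi$ and $Z$ independently from their conditional laws. By Lemma \ref{l:brenier},
\begin{equation}\label{dir}
\E\big[\langle-Av+B(\phi),h\rangle\,\langle v,h\rangle\big]\le0,\qquad h\in\operatorname{span}(e_1,\dots,e_N).
\end{equation}
Couplings of $m$ and $\mu$ form a weakly compact set. On this set $\E[F_1(\phi)F_2(Z)]$ is continuous for $F_1\in L^2(m)$, $F_2\in L^2(\mu)$, as one sees by approximating $F_1,F_2$ with bounded continuous functions. Hence one coupling satisfies \eqref{dir} for all $N$. Set
$$\Gamma=w(-Av+B(\phi))=-A(wv)+(A-wAw^{-1})(wv)+wB(\phi).$$
This is square integrable in $H^{-3}$, so by density $\E[\langle\Gamma,\psi\rangle\langle wv,\psi\rangle]\le0$ for all $\psi\in H^3$.

Let $\Pi=(-A)^{s/2}\one_{[0,L]}(-A)$. Summing over $\psi=\Pi f_i$, where $(f_i)$ is an orthonormal basis of $H$, we get $\E\langle\Pi\Gamma,\Pi(wv)\rangle\le0$. By the Cauchy--Schwarz inequality, and letting $L\to\infty$,
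$$\E\|v\|_{s+1,w}^2\le C\,\E\big(\|v\|_{s,w}^2+\|B(\phi)\|^2_{s-1,w}\big),\qquad s=-1,0 .$$
Hence $\E\|v\|^2_{1,w}<\infty$. Taking $s=0$ and $L\to\infty$ again, we find $\E\langle\Gamma,wv\rangle\le0$. Together with \eqref{coerc} this gives \eqref{energy}.
\end{proof}

\subsection{A Hardy type inequality}

To use \eqref{energy} we need a lower bound for the nonlinear term.

\begin{Lemma}\label{l:lower}
There are functions $Y_j^*\geq 0$, bounded in $L^2(\mu)$, with the following property. For $\mu$-a.e. $Z$ and every $v\in H^1_w$, the sequence $P'_k(Z_k+v_k)$ converges in distributions to some $b(Z,v)\in H^{-1}_{loc}$, and
$$\langle b(Z,v),\chi_jw^2v\rangle\ge-w(j)^2\,Y_j^*(Z)\,(1+[v]_j),\qquad j\in\Z^2 .$$
\end{Lemma}
\begin{proof}
Since $v_k\to v$ in $H^1_{loc}$, Taylor's formula, \eqref{prod} and \eqref{Y} give the convergence, with
$$b(Z,v)=\sum_{a=0}^d\frac1{a!}\wick{P^{(a+1)}(Z)}\,v^a .$$
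They also give
$$|\langle b(Z,v)-P'_k(Z_k+v),\chi_jw^2v\rangle|\le Cw(j)^22^{-\kappa k}Y_j(Z)(1+[v]_j)^{2n}.$$
The functions $Y_j'(Z)=\sum_kk^{-n-2}\int\chi_j(k+Z_k^2)^ndx$ are bounded in $L^2(\mu)$, and by \eqref{nelson}
$$\langle P'_k(Z_k+v),\chi_jw^2v\rangle\ge-Cw(j)^2k^{n+2}Y_j'(Z).$$
Take the least $k\ge1$ with $2^{\kappa k}\ge(1+[v]_j)^{2n}$. Then $k^{n+2}\le C(1+[v]_j)$, and the claim holds with $Y_j^*=C(Y_j+Y_j')$.
\end{proof}

\begin{Theorem}\label{t:hardy}
Let Hypothesis \ref{Hyp} hold. Let $g\in\mathcal C^1$ be such that $g$, $1/g$ and $\|Dg\|_{-1}$ are bounded. Then for $j\in\Z^2$ and $F\in\mathcal P_j$,
\begin{equation}\label{hardy}
\int N_F^{1/d}g^2d\nu\le C\,\|F\|_{L^2(\mu)}^{1/d}\,\|g\|_{L^2(\nu)}\Big(\int(g^2+\|Dg\|_{-1}^2)\,d\nu\Big)^{1/2}.
\end{equation}
The constant does not depend on $\nu$.
\end{Theorem}
\begin{proof}
After a translation we may assume $j=0$. Let $\int g^2d\nu=1$ and $I=\int\|Dg\|_{-1}^2d\nu$. By \eqref{ibp} applied to $ug^2$, Proposition \ref{p:coupling} applies to $m=g^2\nu$, with $B=b-2Dg/g$. Under the resulting coupling $b(\phi)=b(Z,v)$ almost surely, since both are limits of $P_k'(\phi_k)$. By \eqref{energy}, Lemma \ref{l:lower} and \eqref{loc},
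\begin{align*}
\tfrac34\E\|v\|_{1,w}^2&\le\E\sum_{i\in\Z^2}w(i)^2Y_i^*(Z)(1+[v]_i)+C\,\E\big[\|(Dg/g)(\phi)\|_{-1}\|v\|_{1,w}\big]\\
&\le C+C(1+I)^{1/2}(\E\|v\|_{1,w}^2)^{1/2}.
\end{align*}
Hence $\E[v]_0^2\le C(1+I)$. By Lemma \ref{l:N},
$$\int N_F^{1/d}dm\le\E\big[N_F(Z)^{1/d}(1+[v]_0)\big]\le C\|F\|_{L^2(\mu)}^{1/d}(1+I)^{1/2}.\qedhere$$
\end{proof}

\begin{Corollary}\label{c:moments}
Under Hypothesis \ref{Hyp}, for $j\in\Z^2$ and $F\in\mathcal P_j$,
\begin{equation}\label{exp}
\int\exp\Big(c\,\big(N_F/\|F\|_{L^2(\mu)}\big)^{1/d}\Big)d\nu\le2 .
\end{equation}
In particular, for every $p<\infty$ the functions $Y_j$ are bounded in $L^p(\nu)$, $\|\phi\|_E\in L^p(\nu)$, and $P^{(a)}_k(\phi_k)\to\wick{P^{(a)}(\phi)}$ in $L^p(\nu;E)$ for $1\le a\le d$.
\end{Corollary}
\begin{proof}
Let $\|F\|_{L^2(\mu)}=1$. Set $M=(1+N_F^2)^{1/2}$ and $M_L=M/(1+M/L)$ for $L\ge1$. By \eqref{N}, $\|D\log M_L\|_{-1}\le1$. So \eqref{hardy} with $g=M_L^{q/2}$ gives
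$$\int M_L^{q+1/d}d\nu\le C(1+q)\int M_L^qd\nu,\qquad q\ge0 .$$
Iterating and letting $L\to\infty$, we get $\int M^{i/d}d\nu\le C^i\,i!$ for $i\in\N$, which proves \eqref{exp}. The other claims follow from Lemma \ref{l:gauss} and \eqref{loc}. For the claim about $\|\phi\|_E$, note that $P^{(d)}$ has degree one.
\end{proof}

\section{Elliptic problems}

By Corollary \ref{c:moments} we may regard $\nu$ as a measure on $E$, and $\K$ maps $\FC$ into every $L^p(\nu)$, $p<\infty$. In Section 4.1 we approximate the drift, in Section 4.2 we prove the core property, and in Section 4.3 we describe $D(K)$.

\subsection{Approximation of the drift}

Set $a_k=k^{dn+1}$ and
$$p_k(z)=P_k'(0)+\int_0^zP_k''(y)\,\theta(y/a_k)\,dy .$$
With $r=2n(dn+1)$, we deduce from \eqref{nelson} that
\begin{equation}\label{pk}
p_k'\ge-Ck^{n-1},\qquad|p_k|+|p_k'|\le Ck^r,\qquad|P_k'(z)-p_k(z)|\le C(k+z^2)^n\one_{\{|z|>a_k\}}.
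\end{equation}
The drift $p_k(\phi_k)$ approximates $b$ up to an error of order $2^{-2\kappa k}$, while its flow may expand distances by $\exp(Ck^{n-1}t)$. This is not good enough. We therefore put back the finer scales, wherever they and their Malliavin derivatives are small.

\begin{Proposition}\label{p:drift}
Let $p\in[2,\infty)$ and $k\ge1$. There is a bounded $C^1$ map $B:E\to E$, with derivative bounded on bounded sets, such that
\begin{equation}\label{err}
\|b-B\|_{L^p(\nu;E)}\le C_p\,e^{-c_pk^n},
\end{equation}
and such that the mild solution of $dX=(AX-B(X))dt+\sqrt2\,dW$, $X(0)=\phi$, satisfies
\begin{equation}\label{flow}
\|D_\phi X(t,\phi)\|_{\mathcal L(E)}\le Ck^{3r}e^{Ck^{n-1}t},\qquad t\ge0,\ \phi\in E .
\end{equation}
\end{Proposition}
\begin{proof}
For $l>k$ and $R>0$, set $F_j=\chi_j(P_l'(\phi_l)-P_k'(\phi_k))$, considered with values in $H^{-1/2}$, and $N_j=N_{F_j}$. Define
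$$B(\phi)=\sum_{|j|\le R}\big(\chi_jp_k(\phi_k)+\theta(N_j(\phi)^2)F_j(\phi)\big).$$
Since $N_j^2$ is a continuous polynomial and $\|F_j\|_{-1/2}\le N_j$, the map $B$ has the stated regularity. Hence the equation is solved path by path, for all times, and the solution is $C^1$ in $\phi$.

{\em Proof of \eqref{err}.} We have
$$b-B=\sum_{|j|>R}\chi_jb+\sum_{|j|\le R}\Big(\chi_j(b-P_l'(\phi_l))+(1-\theta(N_j^2))F_j+\chi_j(P_k'-p_k)(\phi_k)\Big).$$
By Corollary \ref{c:moments} and \eqref{loc}, the contributions of the first two terms are at most $e^{-k^n}$ if $R$ and $l$ are large. By \eqref{exp} and Lemma \ref{l:gauss}, the functions $N_j$ and $\phi_k(x)/\sqrt k$ are bounded in every $L^q(\nu)$, uniformly in all parameters, and
$$\nu(N_j>1)\le2\exp(-c\,2^{2\kappa k/d}),\qquad\nu(|\phi_k(x)|>a_k)\le2\exp(-ck^n).$$
By H\"older's inequality and \eqref{pk}, the last two terms have norm at most $C_pe^{-c_pk^n}$ in $L^p(\nu;H^{-1/2})$. Summing with \eqref{loc} we get \eqref{err}.

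{\em Proof of \eqref{flow}.} By \eqref{N}, the derivative of $\theta(N_j^2)F_j$ in a direction $\eta\in H^1_w$ has $H^{-1/2}$ norm at most $C[\eta]_j$. It is supported in $B(j,1)$. So by \eqref{loc},
$$DB(\phi)\eta=\sum_{|j|\le R}\chi_j\,p_k'(\phi_k)\eta_k+B_1(\phi)\eta,\qquad\|B_1(\phi)\eta\|_E\le C\|\eta\|_{1,w},$$
with $C$ independent of $k,l,R,\phi$. In particular $\|DB(\phi)\eta\|_E\le Ck^r\|\eta\|_{1,w}$. Writing $\eta_k=\eta+(\eta_k-\eta)$, and using \eqref{pk}, \eqref{moll} and interpolation, we also get
\begin{align}
-\langle wDB(\phi)\eta,w\eta\rangle&\le Ck^{n-1}\|\eta\|_{0,w}^2+Ck^r2^{-k}\|\eta\|_{1,w}\|\eta\|_{0,w}+C\|\eta\|_{1,w}\|\eta\|_{1/2,w}\notag\\
&\le\tfrac34\|\eta\|_{1,w}^2+Ck^{n-1}\|\eta\|_{0,w}^2 .\label{oneside}
\end{align}

Let $\|h\|_E=1$. The function $\eta(t)=D_\phi X(t,\phi)h$ solves
$$\eta(t)=e^{tA}h-\int_0^te^{(t-s)A}DB(X(s))\eta(s)\,ds .$$
The forcing term $DB(X(s))\eta(s)$ is locally bounded in $E$. So by \eqref{smooth} the quantity $M(t)=\sup_{0<s\le t}s^{3/4}\|\eta(s)\|_{1,w}$ is finite, and
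$$M(t)+\|\eta(t)\|_E\le C+Ck^rt^{1/4}M(t),\qquad t\le1 .$$
Take $t_0=ck^{-4r}$ with $c$ small. Then $\|\eta(t)\|_E\le C$ on $[0,t_0]$, and $\|\eta(t_0)\|_{1,w}\le Ck^{3r}$. For $t\ge t_0$, $\eta$ is a variational solution in the triple $H^1_w\subset H^0_w\subset H^{-1}_w$. By \eqref{coerc} and \eqref{oneside}, $\frac d{dt}\|\eta\|_{0,w}^2\le Ck^{n-1}\|\eta\|_{0,w}^2$, and \eqref{flow} follows.
\end{proof}

\subsection{Weak solutions are strong solutions}

We first enlarge the class of test functions in the adjoint equation.

\begin{Lemma}\label{l:mild}
Let $\sigma$ be a finite signed measure on $E$, absolutely continuous with respect to a tempered measure, with $\|\phi\|_E+\|b\|_E\in L^1(|\sigma|)$. Assume that for some $\lambda\ge0$ we have $\int\K u\,d\sigma=\lambda\int u\,d\sigma$ for all $u\in\FC$. Then for $u\in C^1_b(E)$,
\begin{equation}\label{mild}
\int(T_tu-u)\,d\sigma=\int_0^t\!\!\int\big(\lambda T_su+\langle b,DT_su\rangle\big)\,d\sigma\,ds,
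\end{equation}
and the inner integral is continuous in $s\ge0$.
\end{Lemma}
\begin{proof}
For $u_h=e^{i\langle\phi,h\rangle}$ we have $\K u_h=(-\|h\|_0^2+i\langle\phi,Ah\rangle-i\langle b,h\rangle)u_h$. By density, the assumption extends to $u_h$ with $h\in wH^{5/2}$. If $h\in C_c^\infty$, then
$$T_tu_h=\exp\Big(-\int_0^t\|e^{sA}h\|_0^2\,ds\Big)u_{e^{tA}h},\qquad\frac d{dt}T_tu_h=\K T_tu_h+\langle b,DT_tu_h\rangle .$$
This proves \eqref{mild} for $u_h$. Since $\langle b,DT_su(\phi)\rangle=\E\langle e^{sA}b,Du(e^{sA}\phi+W_A(s))\rangle$, the general case and the continuity follow from Remark \ref{r:approx} and dominated convergence.
\end{proof}

The symmetric Markov semigroup $e^{tK}$ acts as a strongly continuous contraction semigroup in $L^p(\nu)$, $1\le p<\infty$. Its generator $K_p$ extends $(\K,\FC)$.

\begin{Theorem}\label{t:core}
Under Hypothesis \ref{Hyp}, $\FC$ is a core for $K_p$ for every $p\in[1,\infty)$. In particular $(\K,\FC)$ is essentially self-adjoint in $L^2(\nu)$.
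\end{Theorem}
\begin{proof}
We have to show that $(1-\K)(\FC)$ is dense in $L^p(\nu)$, and we may assume $p\ge2$. Let $g\in L^{p'}(\nu)$ annihilate this space. Then Lemma \ref{l:mild} applies to $\sigma=g\nu$, with $\lambda=1$.

Let $B$ and $X$ be given by Proposition \ref{p:drift}, and let $S_t$ be the transition semigroup of $X$. By \eqref{flow}, $S_t$ preserves $C^1_b(E)$. We have
$$X(\tau,\phi)-e^{\tau A}\phi-W_A(\tau)=-\int_0^\tau e^{(\tau-s)A}B(X(s,\phi))\,ds .$$
So for $\psi\in C_b^1(E)$, $(S_\tau\psi-T_\tau\psi)/\tau\to-\langle B,D\psi\rangle$ boundedly and pointwise as $\tau\downarrow0$.

Fix $u\in\FC$, and use this fact and \eqref{mild} with $\psi=S_tu$. We find that the continuous function $y(t)=\int S_tu\,d\sigma$ has right derivative
$$y(t)+\int\langle b-B,DS_tu\rangle\,d\sigma .$$
Applying the mean value inequality to $e^{-t}y(t)$ on $[0,T]$, and using \eqref{err} and \eqref{flow}, we get
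$$\Big|\int ug\,d\nu\Big|\le\|u\|_{C^1_b(E)}\|g\|_{L^{p'}(\nu)}\Big(e^{-T}+C_pT\,k^{3r}e^{Ck^{n-1}T-c_pk^n}\Big).$$
We let $k\to\infty$ and then $T\to\infty$. Thus $\int ug\,d\nu=0$ for all $u\in\FC$, so $g=0$.
\end{proof}

\begin{Remark}
It follows that $e^{tK_p}$ is the only strongly continuous semigroup in $L^p(\nu)$ whose generator extends $\K$ \cite[Chapter 1]{Eb}. In particular Markov uniqueness holds.

It also follows that weak and strong derivatives coincide. Let $u\in L^2(\nu)$ and $\Phi\in L^2(\nu;H)$ satisfy $\int\psi\langle\Phi,h\rangle d\nu=\int u(\beta_h\psi-\partial_h\psi)d\nu$ for all $\psi\in\FC$, $h\in C_c^\infty$. Then $u\in W^{1,2}(\nu)$. Indeed, subtracting a projection, we may assume that $(u,\Phi)$ is orthogonal to the graph of $D$. Then $\int u(\psi-\K\psi)d\nu=0$ for all $\psi\in\FC$, so $u=0$.
\end{Remark}

\subsection{$W^{2,2}(\nu)$ regularity and the domain of $K$}

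The Hessian of the potential at $\phi$, in a direction $\eta\in H^1$, is formally $\sum_jq_j(\eta)$, where
$$q_j(\eta)=\langle\chi_j\wick{P''(\phi)},(\zeta_j\eta)^2\rangle .$$
It has no sign. We show that its negative part is a small perturbation after integration. Set $\mathcal V=W^{1,2}(\nu;H)\cap L^2(\nu;H^1)$.

\begin{Proposition}\label{p:neg}
For every $\eps>0$ and $\Phi\in\mathcal V$,
\begin{equation}\label{neg}
\sum_j\int q_j(\Phi)^-d\nu\le\eps\int(\|D\Phi\|_{HS}^2+\|\Phi\|_1^2)\,d\nu+C_\eps\int\|\Phi\|_0^2\,d\nu .
\end{equation}
\end{Proposition}
\begin{proof}
By \eqref{nelson}, \eqref{Y} and \eqref{prod}, for all $k\geq 1$,
$$q_j(\eta)\ge-Ck^{n-1}\int\chi_j\eta^2dx-C2^{-\kappa k}Y_j(\phi)[\eta]_j^2 .$$
Given $\delta>0$, take the least $k$ with $C2^{-\kappa k}Y_j(\phi)\le\delta$. Then
\begin{equation}\label{qj}
q_j(\eta)^-\le\delta[\eta]_j^2+\Lambda_j(\phi)\int\chi_j\eta^2dx,\qquad\Lambda_j=C_\delta(1+Y_j^{1/d}).
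\end{equation}
We apply \eqref{hardy} to each term of the series defining $Y_j$, and sum, using Lemma \ref{l:gauss} and the subadditivity of $z^{1/d}$. With Young's inequality this gives
\begin{equation}\label{form}
\int\Lambda_jg^2d\nu\le\delta\int\|Dg\|_0^2\,d\nu+C_\delta'\int g^2d\nu
\end{equation}
for $g$ as in Theorem \ref{t:hardy}. Applying it to $(\tau+g^2)^{1/2}$ and letting $\tau\downarrow0$, we get \eqref{form} for $g\in\FC$. By Fatou's lemma it holds for all $g\in W^{1,2}(\nu)$.

Now take $g=\langle\Phi,\sqrt{\chi_j}f_i\rangle$, where $(f_i)$ is an orthonormal basis of $H$, and sum over $i$ and $j$. Since $\sum_j\chi_j=1$,
$$\sum_j\int\Lambda_j\Big(\int\chi_j\Phi^2dx\Big)d\nu\le\delta\int\|D\Phi\|_{HS}^2\,d\nu+C'_\delta\int\|\Phi\|_0^2\,d\nu .$$
Together with \eqref{qj} and \eqref{loc}, this proves \eqref{neg}.
\end{proof}

Therefore the quantity
$$\mathcal Q(\Phi)=\int\Big(\|D\Phi\|_{HS}^2+\|\Phi\|_1^2+\sum_jq_j(\Phi)\Big)d\nu\in(-\infty,+\infty]$$
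is well defined on $\mathcal V$. It is finite if and only if $\sum_j|q_j(\Phi)|\in L^1(\nu)$.

\begin{Lemma}\label{l:div}
For $u\in\FC$ we have $\int(\K u)^2d\nu=\mathcal Q(Du)$. Moreover, if $\Phi\in\mathcal V$ and $\mathcal Q(\Phi)<\infty$, then $\psi\mapsto\int\langle\Phi,D\psi\rangle d\nu$ is continuous on $\FC$ for the $L^2(\nu)$ norm.
\end{Lemma}
\begin{proof}
Let $\Phi=\sum_i\psi_ie_i$ be a cylindrical field, with $e_i\in C_c^\infty$ orthonormal in $H$. Set $\partial_i=\partial_{e_i}$ and $\partial_i^*=\beta_{e_i}-\partial_i$. Two integrations by parts give
$$\int\partial_i^*\psi_i\;\partial^*_{i'}\psi_{i'}\,d\nu=\int\Big(\partial_{i'}\psi_i\,\partial_i\psi_{i'}+\psi_i\psi_{i'}\big(\langle-Ae_i,e_{i'}\rangle+\langle\wick{P''(\phi)},e_ie_{i'}\rangle\big)\Big)d\nu .$$
To justify them, replace $b$ with $P_k'(\phi_k)$ in $\partial^*_{i'}$, note that $\partial_i\langle P_k'(\phi_k),e_{i'}\rangle=\langle P_k''(\phi_k),(\rho_k*e_i)e_{i'}\rangle$, and let $k\to\infty$ by Corollary \ref{c:moments}. Summing, we get $\int(\sum_i\partial_i^*\psi_i)^2d\nu\le\mathcal Q(\Phi)$, with equality if $D\Phi$ is symmetric. This proves the first claim. It also proves, for cylindrical fields,
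\begin{equation}\label{div}
\Big(\int\langle\Phi,D\psi\rangle\,d\nu\Big)^2\le\mathcal Q(\Phi),\qquad\psi\in\FC,\ \|\psi\|_{L^2(\nu)}\le1 .
\end{equation}
We now pass to general fields in three steps.

{\em Step 1.} Let $\Phi\in\mathcal V$ be such that $\|\Phi\|_0$ is bounded and the functions $\Phi(\phi)$ are supported in a fixed ball. Expand them in Fourier series on a larger square, and multiply the partial sums by a smooth cutoff equal to $1$ near the ball. The vector of coefficients of a partial sum is bounded and has components in $W^{1,2}(\nu)$; approximate it by cylindrical functions with at most twice its bound. In this way we find cylindrical fields $\Phi_i\to\Phi$ in $\mathcal V$, supported in a fixed square, with $\|\Phi_i\|_0$ uniformly bounded. By \eqref{prod}, $q_j(\Phi_i)\to q_j(\Phi)$ in probability, and
$$|q_j(\Phi_i)|\le C_\Phi\big(\|\chi_j\wick{P''(\phi)}\|_{-1/2}^4+\|\Phi_i\|_1^2\big).$$
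The right-hand sides are uniformly integrable, and only finitely many $j$ matter. So $\mathcal Q(\Phi_i)\to\mathcal Q(\Phi)$, and \eqref{div} holds.

{\em Step 2.} Drop the bound on $\|\Phi\|_0$. The fields $\Phi_L=\theta(\|\Phi\|_0^2/L)\Phi$ tend to $\Phi$ in $\mathcal V$ as $L\to\infty$, and $q_j(\Phi_L)=\theta(\|\Phi\|_0^2/L)^2q_j(\Phi)$. By \eqref{neg} and dominated convergence, $\limsup_L\mathcal Q(\Phi_L)\le\mathcal Q(\Phi)$. So \eqref{div} holds again.

{\em Step 3.} Let $\Phi\in\mathcal V$ with $\mathcal Q(\Phi)<\infty$. Take smooth functions $\alpha,\tilde\alpha$ with $\alpha^2+\tilde\alpha^2=1$, such that $\alpha$ has compact support, $\alpha=1$ on $B(0,R)$, and the gradients are bounded uniformly in $R$. Then
$$q_j(\alpha\Phi)=q_j(\Phi)-q_j(\tilde\alpha\Phi)\le q_j(\Phi)+q_j(\tilde\alpha\Phi)^- .$$
By \eqref{neg}, $\mathcal Q(\alpha\Phi)$ is bounded above uniformly in $R$. For fixed $\psi\in\FC$ and large $R$ we have $\langle\alpha\Phi,D\psi\rangle=\langle\Phi,D\psi\rangle$, so the second claim follows from Step 2.
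\end{proof}

\begin{Theorem}\label{t:domain}
Under Hypothesis \ref{Hyp},
\begin{equation}\label{domain}
D(K)=\Big\{u\in W^{2,2}(\nu):\ \int\Big(\|(-A)^{1/2}Du\|_0^2+\sum_j|q_j(Du)|\Big)d\nu<\infty\Big\},
\end{equation}
and for $u\in D(K)$,
\begin{equation}\label{bochner}
\int(Ku)^2d\nu=\int\Big(\|D^2u\|_{HS}^2+\|(-A)^{1/2}Du\|_0^2+\sum_jq_j(Du)\Big)d\nu .
\end{equation}
For every $\lambda>0$ and $f\in L^2(\nu)$, the weak solution of \eqref{eq} satisfies
\begin{equation}\label{max}
\int\Big(\|D^2u\|_{HS}^2+\|(-A)^{1/2}Du\|_0^2+\sum_j|q_j(Du)|\Big)d\nu\le\Big(2+\frac C\lambda\Big)\int f^2d\nu ,
\end{equation}
with $C$ independent of $\nu$, $\lambda$ and $f$.
\end{Theorem}
\begin{proof}
Let $u\in\FC$. We write $|q_j|=q_j+2q_j^-$, and use Lemma \ref{l:div} and \eqref{neg} with $\eps=1/4$. This gives
\begin{equation}\label{apriori}
\int\Big(\|D^2u\|_{HS}^2+\|Du\|_1^2+\sum_j|q_j(Du)|\Big)d\nu\le2\int(Ku)^2d\nu+C\int\|Du\|_0^2\,d\nu .
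\end{equation}
Now let $u\in D(K)$. By Theorem \ref{t:core} there are $u_i\in\FC$ that tend to $u$ in the graph norm, and hence in $W^{1,2}(\nu)$. By \eqref{apriori}, $u_i\to u$ in $W^{2,2}(\nu)$ and $Du_i\to Du$ in $L^2(\nu;H^1)$. Along a subsequence $q_j(Du_i)\to q_j(Du)$ a.e. for all $j$. By Fatou's lemma $u$ satisfies \eqref{apriori}.

This proves the inclusion $\subset$ in \eqref{domain}. It also proves \eqref{max}, because for $u=(\lambda-K)^{-1}f$ we have $\int(Ku)^2d\nu\le\int f^2d\nu$ and $\lambda\int\|Du\|_0^2d\nu\le\int f^2d\nu$. By \eqref{apriori}, both sides of \eqref{bochner} are bounded quadratic forms on $D(K)$. They agree on the core $\FC$, so they coincide.

Conversely, let $u$ belong to the right-hand side of \eqref{domain}. Then $Du\in\mathcal V$ and $\mathcal Q(Du)<\infty$. By Lemma \ref{l:div}, $\psi\mapsto\int\langle Du,D\psi\rangle d\nu$ is continuous for the $L^2(\nu)$ norm, which means that $u\in D(K)$.
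\end{proof}

\begin{Remark}
As in \cite[Section 4]{DPL}, estimate \eqref{max} allows nongradient perturbations. Let $B:\X\to H^{-s}$ be Borel and bounded, with $0\le s<1$. Then $|\langle B,Du\rangle|\le\eps\|Du\|_1+C_{\eps,B}\|Du\|_0$ for every $\eps>0$. So $\langle B,D\cdot\rangle$ has relative bound zero with respect to $K$. Hence $K+\langle B,D\cdot\rangle$, with domain \eqref{domain}, generates an analytic semigroup in $L^2(\nu)$ and has $\FC$ as a core.
\end{Remark}

\section{Invariant measures}

In this section we do not assume \eqref{ibp}, and constants may depend on the measure $m$ below.

\begin{Hypothesis}\label{Hyp2}
$m$ is tempered and invariant under the translations of $\Z^2$. The functions $\|\phi\|_E$ and $\|b(\phi)\|_E$ belong to $L^p(m)$ for all $p<\infty$, and
$$\int\K u\,dm=0,\qquad u\in\FC .$$
\end{Hypothesis}

By Corollary \ref{c:moments}, every $\Z^2$-invariant tempered Gibbs measure satisfies this hypothesis. The moment conditions also hold whenever $m$ is the law of $Z+v$, where $Z$ has law $\mu$ and $\sup_j\E[v]_j^p<\infty$ for all $p$. This follows from Lemmas \ref{l:gauss} and \ref{l:N} and Gaussian hypercontractivity.

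We shall compare $m$ with a finite dimensional gradient system on a large torus. As in \cite{Ho}, the point is that boundary errors are negligible compared with the volume. The regularized drift is
$$b_k(\phi)=\rho_k*p_k(\phi_k).$$

\begin{Lemma}\label{l:rate}
Under Hypothesis \ref{Hyp2}, $\eps_k:=\|b-b_k\|_{L^2(m;\X)}\le C_pk^{-p}$ for every $p$.
\end{Lemma}
\begin{proof}
Let $u\in C^1_b(E)$ be nonnegative, with $|\langle Du,v\rangle|\le C\|v\|_{1,w}$ for $v\in H^1_w$. Let $p\ge2$ and $y(t)=\int T_t(u^p)dm$. By Lemma \ref{l:mild} with $\lambda=0$, \eqref{smooth} and H\"older's inequality,
$$|y'(t)|\le Cp\,t^{-3/4}e^{-t/2}\|b\|_{L^p(m;E)}\,y(t)^{1-1/p}.$$
Since $y(t)\to\int u^pd\mu$ as $t\to\infty$, we obtain
\begin{equation}\label{transfer}
\|u\|_{L^p(m)}\le\|u\|_{L^p(\mu)}+C\|b\|_{L^p(m;E)}.
\end{equation}
This extends to nonnegative $u\in\mathcal C^1$ with the same gradient bound: apply it to $\theta(\|\phi\|_E^2/L^2)\,u/(1+u/L)$ and let $L\to\infty$.

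We use \eqref{transfer} twice. First take $u=(1+\phi_k(x)^2/k)^{1/2}$ with $|x|\le1$, which is allowed since $|v_k(x)|\le\sqrt{c_k}\,[v]_0$. So all moments of $\phi_k(x)/\sqrt k$ are bounded, and by \eqref{pk}
$$\|\chi_0(P_k'-p_k)(\phi_k)\|_{L^2(m;H)}\le C_pk^{-p}.$$
Next take $F=2^{2\kappa k}\chi_0(P'_{k+1}(\phi_{k+1})-P_k'(\phi_k))$ and $u=\log(1+N_F^2)$. By Lemmas \ref{l:gauss} and \ref{l:N}, $\|u\|_{L^p(m)}\le C_p$, so $m(N_F>2^{\kappa k})\le C_pk^{-p}$. Summing over the scales, we see that outside an event of probability at most $C_pk^{-p}$,
$$\|\chi_0(b-P_k'(\phi_k))\|_{-1/2}\le C2^{-\kappa k}.$$
On that event we use $\|\chi_0(b-p_k(\phi_k))\|_{-1/2}\le C(\|b\|_E+k^r)$ and H\"older's inequality. By translation invariance and \eqref{loc}, $\|b-p_k(\phi_k)\|_{L^2(m;E)}\le C_pk^{-p}$ for every $p$. The claim now follows from \eqref{moll}.
\end{proof}

The next lemma uses one step of the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}.

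\begin{Lemma}\label{l:jko}
Let $V$ be a finite dimensional Euclidean space, and let $\gamma>0$. Let $\mathcal U\in C^\infty(V)$ have bounded Hessian and grow quadratically to $+\infty$. Let $x,\beta$ be square integrable random vectors in $V$, with
\begin{equation}\label{fp}
\E[\Delta f(x)-\langle\beta,\nabla f(x)\rangle]=0,\qquad f\in C_c^\infty(V).
\end{equation}
Then there is a square integrable random vector $y$ such that $s=\nabla\mathcal U(y)+\gamma(y-x)$ satisfies
\begin{equation}\label{jko}
\E\langle\beta-s,x-y\rangle\le0,\qquad\E[\partial_hf(y)]=\E[f(y)\langle s,h\rangle],\quad f\in C_b^1(V),\ h\in V.
\end{equation}
\end{Lemma}
\begin{proof}
The law of $x$ solves a stationary Fokker--Planck equation with the square integrable drift $-\E[\beta\,|\,x]$. By a theorem of Bogachev and R\"ockner \cite{BR}, it has a density $\varrho_1$ with $\sqrt{\varrho_1}\in H^1(V)$. So $\varrho_1$ is as in Lemma \ref{l:brenier}, and $\E\langle\beta-s_1(x),\nabla f(x)\rangle=0$ for $f\in C_c^\infty(V)$.

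By \cite[Proposition 4.1]{JKO}, the functional $\int(\varrho\log\varrho+\mathcal U\varrho)+\frac\gamma2W_2^2(\varrho,\varrho_1)$ has a minimizer $\varrho_2$ among densities with finite second moment. Here $W_2$ is the Wasserstein distance. Let $y$ be the image of $x$ under the optimal map from $\varrho_1$ to $\varrho_2$. The Euler--Lagrange equation \cite[proof of Theorem 5.1]{JKO} is the second relation in \eqref{jko}. As $x$ is also a function of $y$, it says that $\varrho_2$ is as in Lemma \ref{l:brenier}, with $s_2(y)=s$.

The displacement $x-y$ is an $L^2$ limit of vectors $\nabla f(x)$, $f\in C_c^\infty(V)$ \cite[Section 8.5]{AGS}. Hence $\E\langle\beta-s,x-y\rangle=\E\langle s_1(x)-s_2(y),x-y\rangle$, which is nonpositive by Lemma \ref{l:brenier}.
\end{proof}

\begin{Theorem}\label{t:inv}
Every measure satisfying Hypothesis \ref{Hyp2} is a tempered Gibbs measure. In particular $\K$ is symmetric in $L^2(m)$, and Theorems \ref{t:core} and \ref{t:domain} apply to $m$.
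\end{Theorem}
\begin{proof}
{\em Step 1: passing to a torus.} Let $R$ be a large integer, and identify $\T=\R^2/R\Z^2$ with $[0,R]^2$. In this proof Sobolev norms are those of $\T$. For integers $0\le a\le4$ and $\psi\in C_c^\infty$, duality gives
\begin{equation}\label{torus}
\|S\|_{-a}^2\le C\sum_j\|\chi_jS\|_{-a}^2,\qquad\sum_j\langle S,\psi(\cdot-j)\rangle^2\le C_\psi\|S\|_{-a}^2 ,
\end{equation}
where $j$ runs over $\Z^2/R\Z^2$ and the constants do not depend on $R$.

Take smooth functions $\alpha,\tilde\alpha$ on $\T$, with $\alpha^2+\tilde\alpha^2=1$ and derivatives bounded uniformly in $R$, such that $\alpha$ is supported in $(0,R)^2$ and equals $1$ on $[1,R-1]^2$. Let $\phi$ have law $m$, and let $Z$ be an independent free field on $\T$. Set
$$\xi=\alpha\phi+\tilde\alpha Z,\qquad\hat\beta=\alpha(-A\phi+b(\phi))-\tilde\alpha AZ .$$
By \eqref{torus} and translation invariance,
\begin{equation}\label{vol}
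\E\|\xi\|_{-1}^2+\E\|\hat\beta\|_{-3}^2\le CR^2 .
\end{equation}
Let $\Pi=\one_{[0,L]}(-A)$ on $\T$, let $V\subset L^2(\T)$ be its range, and put $x=\Pi\xi$, $\beta=\Pi\hat\beta$. If $f\in C_c^\infty(V)$, then $f(x)$ is a cylindrical function of $\phi$ and of $Z$. We add the stationarity identity for $\phi$ to the one for $Z$ under the Ornstein--Uhlenbeck operator. Since $\alpha^2+\tilde\alpha^2=1$, we get \eqref{fp}.

{\em Step 2: comparison with a gradient system.} Let $\hat p_k$ be a primitive of $p_k$, and for $z\in V$ set
$$\mathcal U(z)=\tfrac12\|z\|_1^2+\int_\T\hat p_k(\rho_k*z),\qquad\text{so that}\quad\nabla\mathcal U(z)=-Az+\Pi b_k(z).$$
By \eqref{pk}, with $\gamma=Ck^{n-1}$ we have
$$\langle\nabla\mathcal U(z)-\nabla\mathcal U(z')+\gamma(z-z'),z-z'\rangle\ge\|z-z'\|_1^2,\qquad\|\nabla\mathcal U(z)-\nabla\mathcal U(z')\|_{-1}\le Ck^r\|z-z'\|_1 .$$
Let $y,s$ be given by Lemma \ref{l:jko}, and define $\delta\geq 0$ by $\delta^2R^2=\E\|\nabla\mathcal U(x)-\beta\|_{-1}^2$. The inequality in \eqref{jko} gives $\E\|x-y\|_1^2\le\E\langle\nabla\mathcal U(x)-\beta,x-y\rangle$. Therefore
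\begin{equation}\label{close}
\E\|x-y\|_1^2\le\delta^2R^2,\qquad\E\|\beta-s\|_{-1}^2\le Ck^{2r}\delta^2R^2 .
\end{equation}
To estimate $\delta$, write
$$\nabla\mathcal U(x)-\beta=\Pi\big(b_k(x)-b_k(\xi)\big)+\Pi\big(\alpha(b_k(\phi)-b(\phi))\big)+\Pi S,$$
where $S=(-A\xi+\alpha A\phi+\tilde\alpha AZ)+(b_k(\xi)-\alpha b_k(\phi))$. The first term has $L^2(\T)$ norm at most
$$Ck^r\|\rho_k*(1-\Pi)\xi\|_0\le C_kL^{-1/2}\|\xi\|_{-1}.$$
The second has mean square $H^{-1}$ norm at most $CR^2\eps_k^2$, by \eqref{torus}. The distribution $S$ vanishes on $(2,R-2)^2$, so \eqref{torus} gives $\E\|S\|_{-3}^2\le C_kR$. Altogether,
\begin{equation}\label{delta}
\delta\le C_kL^{-1/2}+C\eps_k+C_{k,L}R^{-1/2}.
\end{equation}

{\em Step 3: averaging.} Fix $u\in\FC$ and $h\in C_c^\infty$, and let $\mathcal D=\int(\partial_hu-u\beta_h)\,dm$. From now on constants may depend on $u$ and $h$. Let $u_j,h_j$ be their translates by $j\in\Z^2$. For $R^2-O(R)$ values of $j$, both $h_j$ and the test functions defining $u_j$ are supported in $(1,R-1)^2$. For these $j$, translation invariance and \eqref{jko} give
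$$\mathcal D=\E\big[\partial_{h_j}u_j(\xi)-u_j(\xi)\langle\hat\beta,h_j\rangle\big],\qquad0=\E\big[\partial_{\Pi h_j}u_j(y)-u_j(y)\langle s,h_j\rangle\big].$$
We subtract these identities and average over $j$. We have $\|(1-\Pi)h_j\|_0\le CL^{-1/2}$ and $\E\langle\hat\beta,h_j\rangle^2\le C$. So the Cauchy--Schwarz inequality and the second bound in \eqref{torus} yield
$$|\mathcal D|\le CL^{-1/2}+CR^{-1}\big(\E\|\xi-y\|_{-4}^2+\E\|\hat\beta-s\|_{-4}^2\big)^{1/2}.$$
By \eqref{vol}, $\E\|\xi-x\|_{-4}^2+\E\|\hat\beta-\beta\|_{-4}^2\le CR^2/L$. Together with \eqref{close}, this gives
$$|\mathcal D|\le CL^{-1/2}+Ck^r\delta .$$
We insert \eqref{delta}, and let $R\to\infty$ and then $L\to\infty$. We obtain $|\mathcal D|\le Ck^r\eps_k$, which tends to $0$ as $k\to\infty$ by Lemma \ref{l:rate}. Hence $\mathcal D=0$, and $m$ satisfies \eqref{ibp}.
\end{proof}

\end{document}
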